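# No Dichotomy for Maximum Weight Independent Set in Hereditary Classes of Ordered Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every class of graphs defined by finitely many forbidden induced subgraphs, Maximum Weight Independent Set (MWIS) is either solvable in quasipolynomial time or NP-hard, and it is easy to tell which. Bieliński, Piecyk, and Rzążewski recently came close to such a classification for *ordered* graphs with one forbidden induced subgraph. We prove that no such classification is possible for finite families of ordered graphs:

1. unless P = NP, some family makes the problem neither polynomial-time solvable nor NP-hard;
2. under the Exponential-Time Hypothesis (ETH), every running time $2^{\Theta(\log^c n)}$ with rational $c>1$ is optimal for some family;
3. under the ETH, some family makes the problem neither quasipolynomial-time solvable nor NP-hard;
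4. it is undecidable whether a given family yields only forests or an NP-hard problem.

Under the ETH, intermediate complexity appears already for two forbidden matchings, with three and four edges. On the positive side, we show that one of the two quasipolynomial cases of Bieliński, Piecyk, and Rzążewski is in fact polynomial.

## 1 Introduction

An *independent set* in a graph is a set of vertices that spans no edge. Finding a largest one is the Max Independent Set (MIS) problem. In its weighted version, MWIS, the vertices carry positive rational weights and the total weight is maximized. Both problems are NP-hard, and much work has gone into identifying the hereditary graph classes in which they become tractable.

For a finite family $\mathcal H$ of graphs, the picture is remarkably clean. Call a graph *$\mathcal H$-free* if it has no induced subgraph in $\mathcal H$. If $\mathcal H$ contains a forest whose components are paths and subdivided claws, then MWIS in $\mathcal H$-free graphs can be solved in quasipolynomial time [10, 11]. Otherwise MIS is NP-hard [1]. The quasipolynomial cases are widely believed to be polynomial.

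Bieliński, Piecyk, and Rzążewski [4] carried this program over to *ordered graphs*, where the vertex set is linearly ordered and induced subgraphs inherit the order. For a single forbidden ordered graph $H$, they showed that MIS is NP-hard unless $H$ has at most two edges. Besides some polynomial cases, three families remain, each consisting of two disjoint edges and suitably placed isolated vertices. For *separated* edges they solve MWIS in time $n^{O(\log^2 n)}$, for *crossing* edges in time $n^{O(\log^3 n)}$, and for *nested* edges in subexponential time. One forbidden ordered graph also admits complete classifications for list coloring [3] and for the relation between treewidth and clique minors [12].

Forbidding one unordered graph already amounts to forbidding a finite family of ordered graphs, namely all its orderings. A theory that refines the unordered one should therefore handle finite families. Our main result rules out such a theory.

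**Theorem 1.1.** *In the following statements, $\mathcal H$ is a finite family of ordered graphs, and MIS and MWIS are restricted to $\mathcal H$-free ordered graphs with $n$ vertices.*

1. *If $\mathsf P\neq\mathsf{NP}$, there is $\mathcal H$ for which MIS is neither polynomial-time solvable nor NP-hard.*
2. *For every rational $c>1$, there is $\mathcal H$ for which MWIS can be solved in time $2^{O(\log^c n)}$, while MIS cannot be solved in time $2^{o(\log^c n)}$ unless the ETH fails.*
3. *If the ETH holds, there is $\mathcal H$ for which MIS is neither quasipolynomial-time solvable nor NP-hard, even under quasipolynomial-time reductions.*
4. *No algorithm distinguishes the families $\mathcal H$ for which all $\mathcal H$-free graphs are forests from those for which MIS is NP-hard.*

All four statements come from one structural result. An *even subdivision* of a graph is obtained by subdividing each edge an even number of times.

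**Theorem 1.2.** *Let $M$ be a deterministic one-tape Turing machine. For $m\ge1$, let $\tau(m)$ be the maximum of $m$ and the running time of $M$ on input $1^m$, which may be infinite. From $M$ one can compute a finite family $\mathcal H$ of ordered graphs with the following properties.*

1. *Every $n$-vertex $\mathcal H$-free ordered graph has a feedback vertex set of size at most $\max(\{0\}\cup\{m : \tau(m)\le n\})$.*
2. *Given a graph $F$ with $m\geq 1$ edges and no isolated vertices, where $\tau(2m)<\infty$, one can construct an even subdivision of $F$ with an $\mathcal H$-free ordering in time $\tau(2m)^{O(1)}$.*

*Moreover, the class of $\mathcal H$-free ordered graphs is closed under taking arbitrary subgraphs.*

These families are large, so one might hope that small ones behave better. Define two ordered matchings:

- the *twist* $\mathsf{Tw}_t$ has vertices $1,\dots,2t$ and edges $\{i,t+i\}$ for $i\in[t]$;
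- the *grid* $\mathsf{Gr}_t$ has vertices $1,\dots,4t$ and edges $\{i,3t+1-i\}$ and $\{t+i,4t+1-i\}$ for $i\in[t]$.

So the twist consists of $t$ pairwise crossing edges, and the grid consists of $t$ nested edges crossing $t$ other nested edges.

**Theorem 1.3.** *For every fixed $t$, MWIS in $\{\mathsf{Tw}_t,\mathsf{Gr}_t\}$-free ordered graphs can be solved in time $n^{O(\log^3 n)}$. Unless the ETH fails, MIS cannot be solved in time $n^{o(\log n)}$ in $\{\mathsf{Tw}_3,\mathsf{Gr}_2\}$-free ordered graphs.*

Under the ETH, the problem for $\{\mathsf{Tw}_3,\mathsf{Gr}_2\}$ is thus neither polynomial-time solvable nor NP-hard. Two crossing edges with any isolated vertices form an induced subgraph of both $\mathsf{Tw}_t$ and $\mathsf{Gr}_t$ for large $t$. Hence our algorithm also covers the crossing case of [4], with the same running time.

Finally, we settle the separated case. Let $\mathsf{Sep}_k$ have vertices $1,\dots,k+4$ and edges $\{1,2\}$ and $\{k+3,k+4\}$.

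**Theorem 1.4.** *For every fixed $k$, MWIS in $\mathsf{Sep}_k$-free ordered graphs can be solved in polynomial time.*

By [4, Corollary 2.2], this remains true after adding isolated vertices at both ends of $\mathsf{Sep}_k$.

Let us comment on the closest earlier work. Kun and Nešetřil [17] proved that there is no dichotomy for *finding* an ordering that avoids a finite family. Our ordering is given, and testing it takes polynomial time. Kisfaludi-Bak [16] showed that MIS has complexity $n^{\Theta(\log n)}$ under the ETH in hyperbolic unit disk graphs, a class defined by geometry. To our knowledge, no intermediate case of MIS was known for a class of ordered or unordered graphs with finitely many forbidden induced subgraphs.

**Technical overview.** Even subdivisions preserve the difficulty of MIS, so long subdivided edges are a form of padding. For Theorem 1.2 we must *force* this padding with finitely many forbidden graphs. The difficulty is that the class is hereditary: any gadget that supervises the construction can simply be deleted. We therefore make each subdivided edge carry its own certificate.

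The ascents and descents along a path encode a sequence of labels. The path jumps back and forth between two places in the ordering, like a two-head automaton, and so verifies a computation of $M$. Forbidden subgraphs force all heads of all such paths to move in lockstep and read the same word. If this word describes the computation on $1^m$, then there are at least $\tau(m)$ vertices. Each path must also claim one of the $m$ input symbols, and paths claiming the same symbol must meet. This gives $m$ vertices that hit all cycles.

The lower bound in Theorem 1.3 starts from a graph on $2^L-1$ vertices with a $K_L$-minor, in which every matching has an edge crossed at most once. Similar circular drawings were constructed by Hickingbotham, Illingworth, Mohar, and Wood [13]. As in [16], we replace vertices by cliques to encode an instance of size $L^2$. The algorithm follows the three-part separation scheme of [4], with a binary search as the refinement step.

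For Theorem 1.4, we cover all independent sets by polynomially many bipartite induced subgraphs. A greedy argument in the spirit of Farber [9] reduces the task to recognizing the solution inside one independent set. There the vertices to be discarded are comparable in four quasi-orders, and a theorem of Bousquet, Lochet, and Thomassé [5] finds them all with constantly many guesses.

**Organization of the paper.** Section 2 fixes notation and states the results we use. The algorithms for Theorems 1.4 and 1.3 are in Section 3. Section 4 contains the lower bound of Theorem 1.3, followed by the proofs of Theorems 1.2 and 1.1. Section 5 lists open questions.

## 2 Preliminaries

Logarithms are binary and $[t]=\{1,\dots,t\}$. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $\alpha(G)$ for the independence number. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. Unless stated otherwise, NP-hardness refers to polynomial-time many-one reductions.

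**Ordered graphs.** The ordering is denoted by $\prec$. A neighbor $u$ of $v$ is a *left neighbor* if $u\prec v$, and a *right neighbor* otherwise. A *segment* is a set of consecutive vertices. An *arc* is a set of consecutive vertices in the cyclic order in which the first vertex follows the last one. Edges $ac$ and $bd$ *cross* if $a\prec b\prec c\prec d$, regardless of other adjacencies.

**Covers.** A *cover* of $W\subseteq V(G)$ is a family of subsets of $W$ such that every independent set in $G[W]$ is contained in one of them. To solve MWIS in $G[W]$, it suffices to solve it in every member of a cover. Replacing a member by a cover of that member gives a cover again.

**Known results.** The ETH implies that 3-Sat with $N$ variables and 3-Coloring with $N$ vertices cannot be solved in time $2^{o(N)}$. It also implies that MIS with $m$ edges cannot be solved in time $2^{o(m)}$ [14, 6].

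**Lemma 2.1** (Poljak [20]). *If $G$ is an even subdivision of $F$, then $\alpha(G)=\alpha(F)+(|V(G)|-|V(F)|)/2$.*

**Lemma 2.2.** *Suppose that an $n$-vertex graph $G$ has a feedback vertex set of size $f$.*

1. *MWIS in $G$ can be solved in time $2^{O(f)}n^{O(1)}$.*
2. *An instance $(G,k)$ of MIS can be reduced in polynomial time to an equivalent instance with $O(f^3)$ vertices.*

*Proof.* Compute a feedback vertex set of size at most $2f$ in polynomial time [2]. For the first statement, guess its intersection with the solution and solve the problem in the remaining forest. The second statement is the kernel of Jansen and Bodlaender [15]. ∎

A *quasi-order* is a reflexive and transitive relation.

**Theorem 2.3** (Bousquet, Lochet, and Thomassé [5]). *For every $q$ there is $\gamma(q)$ such that the following holds. Let $\le_1,\dots,\le_q$ be quasi-orders on a finite set $U$, such that any two elements are comparable in at least one of them. Then there is $S\subseteq U$ with $|S|\le\gamma(q)$ such that every $v\in U$ satisfies $u\le_i v$ for some $u\in S$ and $i\in[q]$.*

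## 3 Algorithms

### 3.1 Excluding $\mathsf{Sep}_k$

MWIS is polynomial-time solvable in bipartite graphs, and $\mathsf{Sep}_0$-free graphs are $\mathsf{Sep}_1$-free. Thus Theorem 1.4 follows from the next statement.

**Theorem 3.1.** *Let $k\ge1$ and let $G$ be an $n$-vertex $\mathsf{Sep}_k$-free ordered graph. In time $n^{O(k)}$ we can compute a cover of $V(G)$ whose members induce bipartite graphs.*

*Proof.* Fix a maximal independent set $I$. We show how to compute a bipartite superset of $I$ after guessing $O(k)$ vertices. The algorithm tries all guesses and keeps the resulting sets that induce bipartite graphs.

**Claim 3.1.1.** *Let $uv$ be an edge with $u\prec v$. After guessing $O(k)$ vertices, we can compute an independent set $D\succ v$ that contains $I'=\{x\in I: x\succ v,\ x\notin N(u)\cup N(v)\}$.*

*Proof of Claim.* Guess $u$, $v$, and the set $K$ of the first $k$ vertices of $I'$. If $|I'|<k$, guess all of $I'$ and put $D=I'$. Otherwise put
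$$D=K\cup\{x\succ K: x\notin N(u)\cup N(v)\cup N(K)\}.$$
An edge in $D$ would induce $\mathsf{Sep}_k$ together with $u$, $v$, and $K$. ⌟

Since $\mathsf{Sep}_k$ is its own mirror image, the mirrored claim holds too.

**Step 1. Removing the two ends.** Guess the first vertex $q\notin I$ with no right neighbor in $I$. By maximality, $q$ has a left neighbor $a\in I$. The vertices of $I$ after $q$ are adjacent to neither $a$ nor $q$, so Claim 3.1.1 gives an independent set $Z$ containing them all.

Symmetrically, guess the last vertex $p\notin I$ with no left neighbor in $I$, and compute an independent set $X$ containing all vertices of $I$ before $p$. If $q$ does not exist, put $q=+\infty$ and $Z=\emptyset$; treat $p$ and $X$ analogously.

Let $W=\{v:p\prec v\prec q\}$ and $J=I\cap W$. Then $I\subseteq X\cup J\cup Z$, and every vertex of $W\setminus I$ has both a left and a right neighbor in $I$.

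It suffices to determine $J$ exactly. Indeed, the sets $J\cup(X\setminus N(J))$ and $Z\setminus N(J)$ are independent, and their union contains $I$.

**Step 2. Reducing to an independent set.** Guess the last vertex $w\in W\setminus I$ with no left neighbor in $J$. A vertex of $W$ after $w$ belongs to $J$ if and only if it has no left neighbor in $J$. Hence $J$ is obtained from $J_0=\{x\in J:x\prec w\}$ by a greedy scan of the vertices of $W$ after $w$. If $w$ does not exist, a greedy scan of all of $W$ yields $J$ and we are done.

Let $b\in I$ be a right neighbor of $w$. The vertices of $J_0$ are adjacent to neither $w$ nor $b$. By the mirrored Claim 3.1.1, we can compute an independent set $D\prec w$ containing $J_0$. After intersecting it with $W$, we have $I\cap D=J_0$.

**Step 3. Finding $J_0$ inside $D$.** Let $U=D\setminus I$. For $v\in U$, let $L(v)$ and $R(v)$ be the sets of its left and right neighbors in $I$. Both are nonempty. Let $\rho(v)$ be the number of vertices of $J_0$ before $v$.

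**Claim 3.1.2.** *If $u,v\in U$ and $\rho(v)-\rho(u)\ge k$, then $L(u)\subseteq L(v)$ or $R(v)\subseteq R(u)$.*

*Proof of Claim.* Otherwise take $x\in L(u)\setminus L(v)$, $y\in R(v)\setminus R(u)$, and a set $K$ of $k$ vertices of $J_0$ between $u$ and $v$. Then $x\prec u\prec K\prec v\prec y$. The sets $\{u,v\}\cup K\subseteq D$ and $\{x,y\}\cup K\subseteq I$ are independent, and $xv$ and $uy$ are non-edges. So these vertices induce $\mathsf{Sep}_k$. ⌟

Define four quasi-orders on $U$:

- $u\le_1 v$ if $L(u)\subseteq L(v)$;
- $u\le_2 v$ if $R(u)\subseteq R(v)$;
- $u\le_3 v$ if $\lfloor\rho(u)/(2k)\rfloor=\lfloor\rho(v)/(2k)\rfloor$;
- $u\le_4 v$ if $\lfloor(\rho(u)+k)/(2k)\rfloor=\lfloor(\rho(v)+k)/(2k)\rfloor$.

If $|\rho(u)-\rho(v)|<k$, then $u$ and $v$ are related by $\le_3$ or $\le_4$. All other pairs are comparable by Claim 3.1.2. Let $S$ be given by Theorem 2.3, so $|S|\le\gamma(4)$.

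For each $u\in S$, guess one vertex of $L(u)$ and one of $R(u)$, and delete their neighbors from $D$. This removes every $v\in U$ with $u\le_1v$ or $u\le_2v$.

Next, for $i\in\{3,4\}$, guess the first and last vertices of the $\le_i$-class of $u$. The segment they span contains fewer than $2k$ vertices of $J_0$. Guess these, and delete all other vertices of the segment from $D$.

We have removed all of $U$ and nothing from $J_0$. So the remaining set is $J_0$, and we used $O(k)$ guesses in total. ∎

### 3.2 Excluding $\mathsf{Tw}_t$ and $\mathsf{Gr}_t$

In this section $t$ is fixed, $s=2t^2$, and $G$ is an $n$-vertex $\{\mathsf{Tw}_t,\mathsf{Gr}_t\}$-free ordered graph. The first lemma uses the standard branching on heavy vertices [10, 19, 4].

**Lemma 3.2.** *Let $A_1,A_2,A_3,A_4$ be arcs that partition $V(G)$, listed in cyclic order. Let $E_1$ be the set of edges between $A_1$ and $A_3$, and $E_2$ the set of edges between $A_2$ and $A_4$. Given $W\subseteq V(G)$, in time $n^{O(\log n)}$ we can compute a cover of $W$ in which each member spans no edge of $E_1$ or no edge of $E_2$.*

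*Proof.* We begin with a consequence of the forbidden subgraphs.

**Claim 3.2.1.** *No induced matching has $s$ edges in $E_1$ and $s$ edges in $E_2$.*

*Proof of Claim.* Suppose there is one. At most one of the four arcs is not a segment. Split that arc into two segments and keep the one incident to at least half of its $s$ matching edges. We obtain segments $B_1\prec B_2\prec B_3\prec B_4$ with at least $t^2$ matching edges between $B_1$ and $B_3$, and likewise between $B_2$ and $B_4$.

By the Erdős–Szekeres theorem [8], each of the two groups contains $t$ pairwise crossing or $t$ pairwise nested edges. This gives an induced $\mathsf{Tw}_t$ or $\mathsf{Gr}_t$. ⌟

An *obstacle* is the union of an edge of $E_1$ and an edge of $E_2$. A *packing* is a set of pairwise anticomplete obstacles. Every packing has fewer than $2s$ members. Otherwise we could take the $E_1$-edges of $s$ members and the $E_2$-edges of $s$ others, contradicting the claim.

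Let $j$ be the maximum size of a packing in $W$, and let $\mu\le n^{8s}$ be the number of packings of size $j$ in $W$. If $j=0$, output $W$. Otherwise let $U$ be the vertex set of a maximum packing. Then $|U|\le 8s$, and every obstacle in $W$ meets $N[U]$. So for some $v\in U$, at least $\mu/(8s)$ maximum packings contain a vertex of $N[v]$. We find such a $v$ in polynomial time and recurse on $W\setminus\{v\}$ and $W\setminus N(v)$. These two proper subsets form a cover of $W$.

Every vertex of an obstacle has a neighbor in it, so no obstacle that meets $N[v]$ survives in $W\setminus N(v)$. In this second branch, either $j$ drops or $\mu$ shrinks by a factor of at least $1-1/(8s)$. The pair $(j,\mu)$ never increases lexicographically. Thus a root-to-leaf path has at most $n$ steps, of which $O(\log n)$ are of the second kind. The recursion therefore has $n^{O(\log n)}$ leaves. ∎

**Lemma 3.3.** *Let $P,Q,R$ be arcs that partition $V(G)$, listed in cyclic order, and let $W\subseteq V(G)$. In time $n^{O(\log^2n)}$ we can compute a cover of $W$ and, for each member $W'$, a split of $Q$ into an initial part $Q_L$ and a final part $Q_R$, such that*

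$(\star)$ *every edge of $G[W']$ between $P\cup Q_L$ and $Q_R\cup R$ joins $P$ to $R$.*

*Proof.* In each branch we maintain a set $W'$ and a partition of $Q$ into consecutive arcs $Q_L,Z,Q_R$ satisfying $(\star)$. Initially $W'=W$ and $Z=Q$.

While $|Z|\ge2$, split $Z$ into halves $Z_1,Z_2$ and apply Lemma 3.2 to $W'$ and the arcs
$$P\cup Q_L,\quad Z_1,\quad Z_2,\quad Q_R\cup R.$$
For a member with no edge between $P\cup Q_L$ and $Z_2$, move $Z_2$ to $Q_R$. Any other member has no edge between $Z_1$ and $Q_R\cup R$, and we move $Z_1$ to $Q_L$. Both moves preserve $(\star)$.

When $Z=\{z\}$, branch into $W'\setminus\{z\}$ and $W'\setminus N(z)$. Neither set spans an edge at $z$, so we can move $z$ to $Q_L$.

There are $O(\log n)$ rounds, and each multiplies the number of branches by $n^{O(\log n)}$. ∎

*Proof of the first statement of Theorem 1.3.* The case $n\le2$ is trivial. Otherwise partition $V(G)$ into segments $A\prec B\prec C$, each of size at least $\lfloor n/3\rfloor$. Apply Lemma 3.3 successively to $(A,B,C)$, $(B,C,A)$, and $(C,A,B)$. We obtain a cover of $V(G)$ of size $n^{O(\log^2n)}$, where each member $W$ comes with splits of $A$, $B$, and $C$. Put
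$$V_1=A_R\cup B_L,\qquad V_2=B_R\cup C_L,\qquad V_3=C_R\cup A_L.$$

By the first application, $G[W]$ has no edges between $A$ and $B_R$, and none between $B_L$ and $B_R\cup C$. By the second, it has none between $C_L$ and $A$. So $W\cap V_1$ is anticomplete to $W\cap V_2$. By cyclic symmetry, the three sets $W\cap V_i$ are pairwise anticomplete.

Each of them avoids one of $A,B,C$, so it has at most $\lceil 2n/3\rceil$ vertices. We solve the three instances recursively and add the results. The recursion has depth $O(\log n)$, so the running time is $n^{O(\log^3n)}$. ∎

## 4 Hardness

### 4.1 Direct reduction from 3-Coloring

For $L\ge1$, we define an ordered graph $B_L$ on $\{1,\dots,2^L-1\}$ with the natural order. The *level* of a vertex $x$ is the largest $i$ such that $2^i$ divides $x$. There are two kinds of edges:

- a *level edge* $\{x,x+2^{i+1}\}$ joins every two consecutive vertices of level $i$;
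- a *connector* $\{2^j-2^i,2^j\}$ is present for all $0\le i<j<L$.

Each level induces a path, and every two levels are joined by a connector.

**Lemma 4.1.** *Every nonempty matching in $B_L$ has an edge that crosses at most one other edge of the matching.*

*Proof.* Let $i$ be the minimum level of a matched vertex, and let $e$ be a matching edge with an end of level $i$. All matched vertices are multiples of $2^i$, and the ends of $e$ differ by at most $2^{i+1}$. So at most one matched vertex lies strictly between the ends of $e$. ∎

*Proof of the second statement of Theorem 1.3.* Let $F$ be an instance of 3-Coloring with $N$ vertices, and let $L=\lceil\sqrt N\rceil$. Partition $V(F)$ into sets $U_0,\dots,U_{L-1}$ of size at most $L$. We may assume that every $F[U_i]$ is 3-colorable.

**Construction.** Replace every vertex $x$ of $B_L$, say of level $i$, by a clique $K_x$ whose vertices are the proper 3-colorings of $F[U_i]$. The cliques are segments, ordered as in $B_L$. For a level edge $xy$, join $\varphi\in K_x$ to $\psi\in K_y$ if $\varphi\ne\psi$. For a connector $xy$, join them if $\varphi\cup\psi$ is not a proper coloring. The resulting ordered graph $G$ has $n\le6^L$ vertices and is built in time $2^{O(L)}$.

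**Correctness.** An independent set of size $2^L-1$ chooses one vertex from every clique. The level edges say that it uses one coloring of $U_i$ throughout level $i$. The connectors say that these colorings are pairwise compatible. Thus $\alpha(G)=2^L-1$ if and only if $F$ is 3-colorable.

Suppose that $G$ has an induced $\mathsf{Tw}_3$ or $\mathsf{Gr}_2$. In both graphs, every edge crosses two others. If two vertices of the copy lay in one clique, they would form an edge $e$ of the copy. An edge of the copy crossing $e$ would then have an end in the same clique, which is impossible in an induced matching. So the vertices lie in distinct cliques, and the copy projects to a matching in $B_L$ that contradicts Lemma 4.1.

An algorithm with running time $n^{o(\log n)}$ would therefore solve 3-Coloring in time $2^{o(L^2)}=2^{o(N)}$. ∎

### 4.2 Forcing long subdivisions

We now prove Theorem 1.2. Fix the machine $M$. We use the usual conventions: the tape has a left endmarker $\vdash$, the head starts there in a non-halting state $q_0$, and it never moves further left. The blank symbol is $\square$.

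#### 4.2.1 Building blocks

The first ingredient is the standard description of computations by tableaux.

**Lemma 4.2.** *From $M$ one can compute alphabets $\Sigma_*\subseteq\Sigma_1\subseteq\Sigma$, a relation $\mathsf V\subseteq\Sigma\times\Sigma$, and an automaton for a prefix-free regular language $\mathcal L$ over $\Sigma$, with the following properties. Every $w=w_1\dots w_N\in\mathcal L$ consists of $\ell=\ell(w)$ letters from $\Sigma_1$, at least one of them in $\Sigma_*$, followed by at least two letters from $\Sigma\setminus\Sigma_1$. Call $w$ a* tableau *if $(w_{i-\ell},w_i)\in\mathsf V$ whenever $\ell<i\le N$. Its* rank *is the number of positions with letters in $\Sigma_*$.*

1. *A tableau of rank $m$ has length at least $\tau(m)$.*
2. *If $\tau(m)<\infty$, a tableau of rank $m$ can be computed in time polynomial in $\tau(m)$.*

*Proof.* A *symbol* is a tape symbol, a pair consisting of a state and a tape symbol, or a separator $\#$. Let $\delta(a,b,c)$ be the content, after one step of $M$, of a cell that holds $b$ and whose neighbors hold $a$ and $c$. We set $\delta(a,\#,c)=\#$, so a head that moves onto a separator disappears.

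A letter of $\Sigma$ is a triple of symbols together with a flag. Let $\Sigma_1$ consist of the flagged letters, and $\Sigma_*$ of the flagged letters with middle symbol $1$. A pair of letters is in $\mathsf V$ if $\delta$ maps the triple of the first letter to the middle symbol of the second. A word is in $\mathcal L$ if the following hold:

- the last two symbols of each triple are the first two symbols of the next;
- the flagged letters come first, and their middle symbols spell $\#\,(q_0,\vdash)\,1^m\,\square^j$ for some $m,j\ge1$;
- at least two unflagged letters follow;
- the last letter is the only one whose middle symbol contains a halting state.

This language is regular and prefix-free.

Cut the middle symbols of a tableau of rank $m$ into rows of length $\ell$. By induction, the rows describe consecutive configurations of $M$ on $1^m$ as long as the head stays within a row. If the head leaves, no state appears again. Since a halting state does appear, $M$ halts, and the tableau has a full row for every step. Its length is also at least $m$, which gives the first statement.

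For the second, take $j=\tau(m)+1$, write out the computation, and stop at the halting state. ∎

**Runs.** Let $w=w_1\dots w_N\in\mathcal L$ and $\ell=\ell(w)$. Let $u_1\dots u_{N-\ell}$ be any word with $(u_{i-\ell},w_i)\in\mathsf V$ whenever $\ell<i\le N$. Let $p$ be a position with $w_p\in\Sigma_*$. The *run* for $(w,u,p)$ is the sequence of *tokens*
$$a_1\,a_2\,\dots\,a_\ell\ \ b_1\,a_{\ell+1}\ \ b_2\,a_{\ell+2}\ \dots\ b_{N-\ell}\,a_N.$$
The token $a_i$ has *head* 1 and *letter* $w_i$, while $b_i$ has head 2 and letter $u_i$. Both record the *parity* of $i$ and whether they are *first*, that is, whether $i=1$. The token $a_p$ is *marked*, and no other token is. Tokens carry no further information, so they come from a finite set.

Note that if $u$ is a prefix of $w$, then $w$ is a tableau.

The runs form a regular language, since the conditions on $\mathsf V$ concern neighboring tokens. Take the transitions of an automaton for this language as vertices, with separate copies for the first and last positions, and discard the useless ones. This gives a finite digraph $\Lambda$, whose vertices are called *labels* and carry tokens, such that:

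- the runs are exactly the token sequences of directed walks from a source to a sink;
- every label lies on such a walk.

In particular, no arc of $\Lambda$ joins two labels with head 2.

**Blocks and chains.** Assign distinct even integers $r(\lambda)\ge6$ to the labels, and let $K\geq 8$ be an upper bound on all numbers $r(\lambda)+2$. From now on, all walks in undirected graphs are *non-backtracking*, meaning that they never traverse an edge twice in a row.

A *block* with label $\lambda$ in an ordered graph is a walk $y_0,y_1,\dots,y_{r+1}$, where $r=r(\lambda)$, such that
$$y_0\succ y_1\prec y_2\prec\dots\prec y_r\succ y_{r+1}.$$
Its *anchor* is $y_1$, and it inherits the token of $\lambda$. A walk begins with at most one block and ends with at most one block.

A *chain* is a walk whose vertex sequence is a concatenation of blocks, such that their labels form a directed walk in $\Lambda$. It is a *wire* if its labels lead from a source to a sink.

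A *step* is a chain of two or three blocks, whose outer blocks have the same head and whose middle block, if any, has the other head. We write it as $(x,x')$, where $x$ and $x'$ are the anchors of the outer blocks. Its *letters* are the letters of these two blocks, in order. It takes its parity, and the properties of being first or marked, from its first block. Steps $(x,x')$ and $(y,y')$ are *aligned* if they have the same parity, $x\prec y'$, and $y\prec x'$.

#### 4.2.2 The forbidden family

Consider the following rules for an ordered graph. The walks, chains, and steps in them need not be induced, disjoint, or distinct.

- **(R1)** Every walk on $2K$ vertices, or its reverse, contains a block as a contiguous part.
- **(R2)** If a walk on $2K$ vertices begins with a block whose label is not a sink, then it begins with a chain of two blocks. If it ends with a block whose label is not a source, then it ends with a chain of two blocks.
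- **(R3)** Every step $(x,x')$ satisfies $x\prec x'$.
- **(R4)** Any two first steps are aligned.
- **(R5)** Aligned steps $(x,x')$ and $(y,y')$ have the same letters, and if both are marked, then $x=y$.
- **(R6)** If aligned steps $(x,x')$ and $(y,y')$ are continued in some chains by steps $(x',x'')$ and $(y',y'')$ of their respective heads, then these steps are aligned too.

A violation is witnessed by at most two walks on at most $5K$ vertices each. It depends only on these walks and on the relative order of their vertices.

Let $\mathcal H$ consist of all ordered graphs on at most $10K$ vertices that violate some rule. This family is finite and computable from $M$. An ordered graph is $\mathcal H$-free exactly when it obeys the rules, and this property is preserved by deleting vertices or edges.

**Lemma 4.3.** *Let $G$ be an $n$-vertex $\mathcal H$-free ordered graph that contains a cycle. Then $G$ has a feedback vertex set of size at most $m$, for some $m$ with $\tau(m)\le n$.*

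*Proof.* We first locate the wires.

**Claim 4.3.1.** *For every cycle $C$ of $G$, there is a wire whose vertices all lie on $C$.*

*Proof of Claim.* Traverse $C$ forever in both directions. By (R1), we can orient this walk so that it contains a block. Using (R2), extend the block along the walk to a longer and longer chain. We can continue forward until we reach a sink, and backward until we reach a source.

Of any two consecutive blocks, at least one has head 1. By (R3), the anchors of the blocks with head 1 strictly increase along the chain. As $G$ is finite, both extensions terminate. ⌟

The tokens of a wire form a run. The blocks of a wire with a given head form a *track*, which spells the word $w$ or $u$ of this run. Every track has at least two blocks, and any two consecutive blocks of a track are the outer blocks of a step.

Take any two tracks, from the same wire or from different ones. Their first steps are aligned by (R4). By (R6) and induction, their $i$-th steps are aligned whenever both exist. By (R5), the word of one track is a prefix of the word of the other.

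Since $\mathcal L$ is prefix-free, all tracks with head 1 spell the same word $w=w_1\dots w_N$. Every track with head 2 spells a prefix of $w$. A wire exists by Claim 4.3.1, so $w$ is a tableau. Let $m$ be its rank. The $N$ anchors of a track with head 1 are distinct by (R3), so Lemma 4.2 gives $\tau(m)\le N\le n$.

Every wire has one marked block, at some position $p\le\ell(w)<N$ of its first track, where $w_p\in\Sigma_*$. If two wires have the same $p$, then the $p$-th steps of these tracks are aligned and marked. By (R5), the two marked blocks have the same anchor. Hence the marked blocks of all wires have at most $m$ distinct anchors. By Claim 4.3.1, these anchors meet every cycle. ∎

#### 4.2.3 Constructing the subdivisions

**Lemma 4.4.** *Let $F$ be a graph with $m\geq1$ edges and no isolated vertices, and suppose that $\tau(2m)<\infty$. In time $\tau(2m)^{O(1)}$ we can construct an even subdivision $G$ of $F$ with an $\mathcal H$-free ordering.*

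*Proof.* Compute a tableau $w=w_1\dots w_N$ of rank $2m$, and let $u=w_1\dots w_{N-\ell(w)}$.

**Construction.** There are $2m$ pairs $(v,e)$ with $v$ an end of an edge $e$ of $F$. Assign to them distinct positions $p$ with $w_p\in\Sigma_*$. For each pair, choose a source-to-sink walk in $\Lambda$ that spells the run for $(w,u,p)$. For each label $\lambda$ on this walk, create a path $y_0,\dots,y_{r(\lambda)+1}$, called a *piece*. Join the pieces in order into a path $P_{v,e}$.

Replace each edge $e=vv'$ of $F$ by the path that starts at $v$, follows $P_{v,e}$, follows $P_{v',e}$ in reverse, and ends at $v'$. Every piece has an even number of vertices, so the result $G$ is an even subdivision of $F$. It has $O(mN)$ vertices.

The ordering starts with $V(F)$ and continues with segments $C_1,\dots,C_N$, called *columns*. Column $C_i$ consists of all pieces created for tokens $a_i$ or $b_i$, placed one after another in any order. Within a piece, the order is
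$$y_1\prec y_2\prec\dots\prec y_{r-1}\prec y_0\prec y_{r+1}\prec y_r.$$
Thus every piece is a block with the intended label.

**Correctness.** We first check that no other blocks have been created.

**Claim 4.4.1.** *The blocks of $G$ are exactly the pieces, traversed from $y_0$ to $y_{r+1}$.*

*Proof of Claim.* Call a vertex *extreme* if it lies in $V(F)$ or is the vertex $y_1$ or $y_r$ of a piece. An extreme vertex precedes all its neighbors or follows all of them. So it is not an inner vertex of an increasing path.

The extreme vertices cut $G$ into the paths $y_1,\dots,y_r$ of the pieces and paths on at most four vertices. Hence the increasing part of a block, which has at least six vertices, lies within the path $y_1,\dots,y_r$ of one piece. All vertices of this path have degree two, and a block has a descent immediately before and after its increasing part. So the increasing part is the entire path, and the block is the piece. ⌟

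A walk meets at most one vertex of $V(F)$ between consecutive pieces, and it cannot turn back inside a piece. This gives (R1). Vertices of pieces have degree two, so (R2) holds and every chain is a part of some path $P_{v,e}$.

Consequently, every step goes from some column $C_i$ to $C_{i+1}$. It has the parity of $i$ and the letters $w_i,w_{i+1}$. This gives (R3).

Two steps starting in the same column are aligned. Conversely, suppose that steps starting in $C_i$ and $C_j$ are aligned. The two inequalities give $i\le j+1$ and $j\le i+1$, and the parities agree, so $i=j$. Thus steps are aligned exactly when they start in the same column. Rules (R4) and (R6) follow. So does (R5), because each column contains at most one marked piece. ∎

Lemmas 4.3 and 4.4 complete the proof of Theorem 1.2.

### 4.3 Summary: excluding a finite family

*Proof of Theorem 1.1.* In each case we choose a machine $M$ and apply Theorem 1.2. Isolated vertices can be removed from an instance of MIS. So, by Lemma 2.1, general MIS with $m$ edges reduces to MIS in $\mathcal H$-free ordered graphs in time $\tau(2m)^{O(1)}$ whenever $\tau(2m)$ is finite.

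**Statement (1).** We use the padding version of Ladner's argument [18], due to Impagliazzo (see [7]). For an instance $x$ of MIS without isolated vertices, let $|x|$ be twice its number of edges. Let $A_1,A_2,\dots$ be a standard enumeration of algorithms in which each one appears infinitely often.

Define $g(1)=1$. Given $c=g(m)$, spend $m$ steps on a fixed exhaustive search for an instance $x$ on which $A_c$ fails to give the correct answer within $(|x|+2)^{c^2}$ steps. If the search finds such an $x$ with $|x|\le m$, put $g(m+1)=c+1$. Otherwise put $g(m+1)=c$.

The function $g$ is nondecreasing and computable in time polynomial in $m$. If it were eventually equal to $c$, then $A_c$ would solve MIS in polynomial time. Since $\mathsf P\ne\mathsf{NP}$, the function is unbounded. Let $M$ compute $g(m)$ and then count to $(m+2)^{g(m)}$, so that
$$(m+2)^{g(m)}\le\tau(m)\le(m+2)^{O(g(m))}.$$

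Suppose that MIS in $\mathcal H$-free ordered graphs is polynomial-time solvable. Then some algorithm $A$ solves every general instance $x$ within $(|x|+2)^{d\,g(|x|)}$ steps, for a constant $d$. Choose $c\ge d$ with $A_c=A$, and choose $m$ with $g(m)=c$ and $g(m+1)=c+1$. The search at $m$ found an instance $x$ with $|x|\le m$ on which $A$ fails within $(|x|+2)^{c^2}$ steps. But $d\,g(|x|)\le c^2$, a contradiction.

Now suppose that the problem is NP-hard. As $g$ tends to infinity, $n$-vertex $\mathcal H$-free graphs have feedback vertex sets of size $n^{o(1)}$. Reduce a general $N$-vertex instance of MIS to an $\mathcal H$-free one, and apply Lemma 2.2(2). In polynomial time we get an equivalent instance with $N^{o(1)}$ vertices, which is fewer than $N$ once $N$ is large. Repeating this solves MIS in polynomial time, again a contradiction.

**Statement (2).** Let $M$ count to $2^{\lceil m^{1/c}\rceil}$, so that $\tau(m)=2^{\Theta(m^{1/c})}$ for large $m$. Then $\mathcal H$-free graphs have feedback vertex sets of size $O(\log^c n)$, and Lemma 2.2(1) gives the algorithm.

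The reduction takes time $2^{O(m^{1/c})}=2^{o(m)}$ and produces a graph with $\log^c n=O(m)$. So an algorithm with running time $2^{o(\log^c n)}$ would solve general MIS in time $2^{o(m)}$.

**Statement (3).** For $m\ge4$, let $a(m)=2^{\lceil\log\log m\rceil^2}$. Let $M$ count to $2^{a(m)}$, so that $\tau(m)=2^{\Theta(a(m))}$. Every fixed power of $a(2m)$ is $o(m)$. Hence a quasipolynomial-time algorithm for $\mathcal H$-free graphs would solve general MIS in time $2^{o(m)}$.

On the other hand, $\tau(m)\le n$ implies $(\log\log m)^2\le\log\log n+O(1)$. So $\mathcal H$-free graphs have feedback vertex sets of size $2^{(\log n)^{o(1)}}$. A quasipolynomial-time reduction from 3-Sat with $N$ variables produces graphs with $\log n\le(\log N)^{O(1)}$, and for them this size is $N^{o(1)}$. By Lemma 2.2(1), we could then solve 3-Sat in time $2^{N^{o(1)}}$.

**Statement (4).** Given a machine $M'$, let $M$ erase its input and simulate $M'$ on the empty word. If $M'$ halts, then $\tau$ is polynomially bounded, and MIS in $\mathcal H$-free ordered graphs is NP-hard. Otherwise $\tau(m)=\infty$ for all $m$, and all $\mathcal H$-free graphs are forests. Since $\mathcal H$ is computable from $M'$, an algorithm distinguishing these cases would decide the halting problem. ∎

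## 5 Conclusion

The algorithms in Theorem 1.1 use only a small feedback vertex set and never look at the ordering. So the theorem also holds for the classes of unordered graphs that admit an $\mathcal H$-free ordering.

The same families limit the extension to Feedback Vertex Set and Odd Cycle Transversal proposed in [4]. Even subdivisions preserve the optimum of both problems. Both can be solved in time $2^{O(f)}n^{O(1)}$ in graphs with a feedback vertex set of size $f$ [6]. Neither can be solved in time $2^{o(m)}$ under the ETH, by the reduction from Vertex Cover that extends each edge to a triangle. Thus statements (2)–(4) of Theorem 1.1 hold for their unweighted versions, with the same proofs.

We have not obtained a P versus NP-hard dichotomy for a single forbidden ordered graph. Theorem 1.4 removes the separated case, but our results do not decide the crossing and nested cases. For crossing edges, is MWIS polynomial, or does intermediate complexity occur already with one forbidden graph?

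Theorem 1.3 also leaves a gap between $n^{\Omega(\log n)}$ and $n^{O(\log^3n)}$, and we expect the lower bound to be the right one. Finally, the construction in Section 4.2 relies on following paths, which forbidden matchings cannot do directly. Is the classification decidable when all forbidden ordered graphs are matchings?
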